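# Local extinction implies global extinction: regulated branching populations and contact processes with arbitrary dispersal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hutzenthaler and Wakolbinger conjectured that, for interacting locally regulated diffusions, local extinction forces every finite population to die out. We prove this for systems with branching noise on $\mathbb Z^d$, and on any countable non-torsion Abelian group, with no symmetry or moment condition on the migration kernel. We also prove that finite populations die out at the critical point. The same argument shows that the critical contact process on $\mathbb Z^d$ dies out for every translation-invariant summable kernel. For concave drift we prove, without duality, convergence to the upper invariant law throughout the survival phase.

## 1. Introduction and results

Let $G$ be a countable Abelian group, and let $a:G\to[0,\infty)$ satisfy $\sum_i a(i)\le\alpha<\infty$. Following [HW], we consider

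$$dX_t(j)=\Big(\sum_i a(j-i)X_t(i)-\alpha X_t(j)+h(X_t(j))\Big)dt+\sqrt{2g(X_t(j))}\,dB_t(j),\qquad j\in G. \tag{1}$$

Allowing $\sum a<\alpha$ only adds a linear term to $h$. We make three assumptions.

- **(A)** $h$ and $g$ are locally Lipschitz, $h(0)=g(0)=0$, $g>0$ on $(0,\infty)$, and $g(x)=O(x^2)$ at infinity. Also $h(x')-h(x)\le c_0(x'-x)$ for $x'\ge x$, with $c_0>0$. This is Assumption A1 of [HW].
- **(R)** $h(x)/x\to-\infty$ as $x\to\infty$. This follows from either of Assumptions A2 and A3 of [HW].
- **(B)** $g(x')-g(x)\ge\beta(x'-x)$ for $x'\ge x$, with $\beta>0$. Examples are $g(x)=\beta x$ and $g(x)=\beta x+cx^2$.

Write $|x|=\sum_i x(i)$. The system *survives* if, from some state of finite mass, it has positive probability never to hit $0$. A *homogeneous law* is a translation-invariant law on the state space of [HW] that does not charge $0$. The kernel is *irreducible* if its support generates $G$ as a semigroup.

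### Previous results

In the logistic Feller case $h(x)=rx-\gamma x^2$, $g(x)=\beta x$, [HW] found a self-duality. It shows that local and global extinction are equivalent, and that homogeneous laws converge to the upper invariant law $\bar\nu$. After their Corollary 4, they conjectured that local extinction implies global extinction for general $h$ and $g$. Some condition on the noise is needed: for $h(x)=-x^2$ and $g(x)=x^2$ there is local extinction, but $0$ is never hit. Hutzenthaler [H] proved global extinction under an explicit sufficient condition of mean-field type.

For finite-range attractive spin systems on $\mathbb Z^d$, extinction at criticality is due to Bezuidenhout–Grimmett [BG] and Bezuidenhout–Gray [BGr]. Foxall [F] observed that their method also shows that survival makes $\bar\nu$ nontrivial. Campailla and Swart [CS] proved sharpness for a class of additive systems on countable groups. For the two-stage contact process they deduced that the two survival regions have the same interior, which leaves out the critical case.

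For long-range contact processes on $\mathbb Z^d$, the best result I know is that of Bethuelsen and Namugera [BN], building on [GH]. They prove that survival persists under truncation of the kernel, and hence that the critical process dies out, in two cases (with slight extensions):

- kernels with the lattice symmetries and $a(i)\asymp|i|^{-s}$, $s>d$;
- general kernels with $a(i)=O(|i|^{-s})$, $s>2d+1$.

### New results

**Theorem 1.** *Let $G$ contain an element of infinite order, let $a$ be irreducible, and assume (A), (R), (B). Suppose that (1) survives.*

*(i) There are a finite $\Gamma\subset G$ and $\delta>0$ such that the system with kernel $a1_\Gamma$, drift $h(x)-\delta x$ and the same $\alpha$ survives.*

*(ii) There is $c>0$ such that $\liminf_{t\to\infty}P^\mu(X_t(0)>c)\ge c$ for every homogeneous law $\mu$.*

By (ii), local extinction from even one homogeneous law implies that every finite population dies in finite time. This is the conjecture of [HW]. The drift need not be concave.

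Let $r_c$ be the infimum of those $r$ for which the drift $h(x)+rx$ gives survival. By (i), survival holds exactly when $r>r_c$. Together with the self-duality [HW, Lemma 7.1], this shows that the logistic Feller system on $\mathbb Z^d$ has $\bar\nu=\delta_0$ at its critical point.

**Theorem 2.** *Consider the contact process on $G$ with summable infection rates $a(j-i)$ and recovery rate $1$. Assume $a(u)>0$ for some $u$ of infinite order. If the process survives, then so does the process with rates $a1_\Gamma$ and recovery rate $1+\delta$, for some finite $\Gamma$ and $\delta>0$. In particular, the critical contact process on $\mathbb Z^d$ dies out for every $d\ge1$ and every summable kernel.*

**Theorem 3.** *Let $G,a,h,g$ satisfy the assumptions in the first sentence of Theorem 1. Let $h$ be concave with $\int^\infty dx/(-h(x))<\infty$ (Assumption A2 of [HW]), and consider the drift $h(x)+rx$.*

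*(i) If $r>r_c$, then $\bar\nu\neq\delta_0$, and $X_t$ converges in law to $\bar\nu$ from every homogeneous law.*

*(ii) If $r<r_c$ and $g(x)\le\beta'x$ for some $\beta'$, then $E^x|X_t|\le Ce^{-ct}|x|$ for some $C,c>0$, and $\bar\nu=\delta_0$.*

I do not settle the conjecture for torsion groups or for noise violating (B). For non-logistic concave systems, I do not show that $\bar\nu=\delta_0$ at $r=r_c$.

### Method

We show that survival always implies a finite space-time criterion. Seeds and the square-root trick come from [BG], slanted boxes from [BGr], and the comparison of long jumps with shorter ones from [GH, BN]. We control only one spatial coordinate and need only one good scale. Such a scale exists unless the tail of $a$ is slowly varying. In that case a multiscale argument, in the spirit of [NS], gives survival for a smaller kernel that does have good scales.

A martingale argument, inspired by Swart [S], then turns forward percolation of seeds into backward percolation. This replaces duality.

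## 2. Basic estimates

Fix $u_0$ of infinite order with $a(u_0)>0$. Since $\mathbb R$ is divisible, there is a homomorphism $\pi:G\to\mathbb R$ with $\pi(u_0)=1$.

### Restricted processes

The *cell* $(i,n)\in G\times\mathbb Z$ carries the increments of $B(i)$ on $[n,n+1]$. A *domain* is a set $D$ of cells, with sections $D_n=\{i:(i,n)\in D\}$. It has *horizon* $T$ if $D_n=\emptyset$ for $n\ge T$.

Define $X^D$ as follows. Just after each integer time $n$, delete the mass outside $D_n$. During $(n,n+1]$, run (1) on $D_n$ with all other coordinates held at $0$. Thus $X^D_n$ is the value before deletion. For $\Lambda\subset G$, write $X^\Lambda=X^{\Lambda\times\mathbb Z}$.

We use two standard facts.

- **Monotonicity.** $X^D$ is pathwise increasing in the initial state and in $D$, $a$ and $h$. It is the increasing limit of its restrictions to finite sets of sites. This is the Yamada–Watanabe comparison argument of [HW, Section 3].
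- **Association.** From a deterministic start, increasing functionals of the path of $X^D$ are positively correlated. For one time and finitely many sites, see [HP] and the proof of [HW, Theorem 2(f)]. Monotonicity and the Markov property extend this to several times, and limits give the general case.

If $|X_0|<\infty$, then $e^{-c_0t}|X^D_t|$ is a supermartingale. So the total mass is locally bounded, which justifies the sums over sites below.

Fix an increasing concave $C^2$ function $\varphi$ with $\varphi(x)=x$ on $[0,\frac12]$ and $\varphi=1$ on $[2,\infty)$. Put $Y_t(j)=Y^D_t(j)=\varphi(X^D_t(j))$. Inside $D$,

$$dY_t(j)\ge\Big(\sum_i a(j-i)Y_t(i)-c_1Y_t(j)\Big)dt+dM_t(j),\qquad d\langle M(j)\rangle_t\le c_1Y_t(j)\,dt. \tag{2}$$

Here the $M(j)$ are orthogonal continuous martingales, and $c_1\ge1$ depends only on $\alpha,h,g$. Indeed,

$$\varphi'(X(j))\sum_i a(j-i)X(i)\ge\sum_i a(j-i)Y(i)-\alpha\big(1-\varphi'(X(j))\big),$$

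and both $1-\varphi'$ and the remaining terms in Itô's formula are $O(\varphi)$.

### Seeds

A site is *reachable* if it is a finite, possibly empty, sum of elements of $\operatorname{supp}a$. A *seed* is a nonzero configuration $\xi$ supported on finitely many reachable sites. Write $\xi^i=\xi(\cdot-i)$. A configuration *covers* $\xi^i$ if it strictly exceeds $\xi^i$ on $\operatorname{supp}\xi^i$.

To each seed attach a finite set $\Lambda\supset\{0\}\cup\operatorname{supp}\xi$, each point of which can be reached from $0$ by $a$-steps inside $\Lambda$.

For a set $C$ of cells, define

$$W(C)=\sum_{(j,n)\in C}\Big(Y_{n+1}(j)+\int_n^{n+1}Y_t(j)\,dt\Big),\qquad I(C)=\sum_{(j,n)\in C}\int_n^{n+1}\sum_i a(j-i)Y_t(i)\,dt,$$

and put $\Psi(C)=W(C)+I(C)$. Let $D'=D\cup(C+\Lambda\times\{0,1\})$. We say that $C$ is *seeded* if $X^{D'}_{n+2}$ covers $\xi^i$ for some $(i,n)\in C$.

**Lemma 4.** *There are $p>0$ and $c_\xi<\infty$, depending on $a$ only through its restriction to $\Lambda-\Lambda$, with the following properties.*

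*(a) For $J\subset G$ and $t\in[1,2]$,*
$$P^x\big(X_t^{J+\Lambda}\text{ covers no }\xi^j,\ j\in J\big)\le\exp\Big(-p\sum_{j\in J}\varphi(x(j))\Big).$$

*(b) For all $D$, $C$ and $N>0$,*
$$P\big(\Psi(C)\ge N,\ C\text{ is not seeded}\big)\le c_\xi/N.$$

*Proof.* (a) Start the one-site process from $x\le\frac12$. By (2), $EY_{1/2}\ge e^{-c_1/2}x$. By (5) below, $P(X_{1/2}>0)=O(x)$. Hence $P(X_{1/2}\ge\delta)\ge\delta x$ for some fixed $\delta>0$.

Next start $X^\Lambda$ at time $\frac12$ with mass $\delta$ at $0$. By (2), each coordinate in $\Lambda$ is positive at time $\frac34$ with positive probability. By association, so are all of them together. In the open orthant the diffusion is elliptic. By the support theorem, it therefore covers $\xi$ throughout $[1,2]$ with positive probability.

With monotonicity, this proves (a) for a single site. For general $J$, colour $G$ with $|\Lambda|^2$ colours so that the sets $j+\Lambda$ of any one colour are disjoint. Then use independence within the colour that contributes most to the sum.

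(b) By monotonicity and monotone convergence, we may take $D=D'$ and $C$ finite. Let $U$ be the event that $C$ is not seeded.

Fix $t\in(0,1]$ and a parity. Let $V$ be the sum of $Y_{n+t}(i)$ over those $(i,n)\in C$ for which $n$ has that parity. The corresponding intervals $[n+t,n+2]$ are disjoint, so (a) and the Markov property give $E[e^{pV};U]\le1$. Hence $E[V;U]\le1/p$, and so $E[W(C);U]\le4/p$.

Summing (2) over $C$ gives $I(C)\le c_1W(C)-M$, where $M$ is the terminal value of a martingale with $\langle M\rangle\le c_1W(C)$. Since $Ee^{-M-\langle M\rangle/2}\le1$, we get

$$E\exp\big(I(C)/2-c_2W(C)\big)\le1 \tag{3}$$

with $c_2=2c_1$. If $\Psi(C)\ge N$, then either $I(C)\ge2c_2W(C)+N/2$ or $(1+2c_2)W(C)\ge N/2$. Markov's inequality finishes the proof. ∎

### Mass leaving a domain

For $Z=X^D$ or $Z=Y^D$, the mass that has left $D$ before time $t$ is

$$\Phi_t(Z)=\sum_{0\le n<t}\Big(\sum_{i\notin D_n}Z_n(i)+\int_n^{(n+1)\wedge t}\sum_{i\in D_n,\,j\notin D_n}a(j-i)Z_s(i)\,ds\Big).$$

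If $D$ has horizon $T$, put $\Phi_D(Z)=\Phi_T(Z)+|Z_T|$. Let $q(x)$ be the probability that the unrestricted process started from $x$ hits $0$.

**Lemma 5.** *There is $\kappa$ such that, for states $x\le x'$ of finite mass and domains $D$ of finite horizon,*

$$q(x)\ge E^xe^{-\kappa\Phi_D(X)},\qquad q(x')\ge e^{-\kappa|x'-x|}q(x). \tag{4}$$

*Proof.* Put $\kappa=c_0/\beta$. The total mass has drift at most $c_0|X|$ and quadratic variation rate at least $2\beta|X|$. So $\exp(-w(t-s)|X_s|)$ is a submartingale in $s$ whenever $w>0$ solves $w'=c_0w-\beta w^2$. Letting $w(0)\to\infty$ gives

$$P^x(X_t=0)\ge\exp\big(-\kappa|x|/(1-e^{-c_0t})\big),\qquad q(x)\ge e^{-\kappa|x|}. \tag{5}$$

By Lévy's zero-one law, $q(X_t)$ converges to the indicator of extinction. Thus $|X_t|\to\infty$ on survival, and $E^xe^{-\kappa|X_t|}\to q(x)$.

We claim that, for every domain $D$,

$$E^{x'}e^{-\kappa|X_t|}\ge e^{-\kappa|x'-x|}\,E^x\exp\big(-\kappa|X^D_t|-\kappa\Phi_t(X^D)\big). \tag{6}$$

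By monotone limits, it suffices to prove this with both processes restricted to a finite set of sites. Given $X^D$, construct a process $Z\ge0$ from $x'-x$ as follows. It migrates as in (1) and receives the mass leaving $D$. Its local drift is $h(X^D+Z)-h(X^D)$. It is driven by new Brownian motions, with variance rate $2g(X^D+Z)-2g(X^D)\ge2\beta Z$.

Then $X^D+Z$ is a weak solution of (1) started from $x'$. Conditionally on the path of $X^D$, the process $\exp(-\kappa|Z_t|+\kappa\Phi_t(X^D))$ is a submartingale. This proves (6).

For the first inequality in (4), take $x'=x$ and $t=T$, and use $q(x)=E^xq(X_T)$ with (5). For the second, take $D=G\times\mathbb Z$ and let $t\to\infty$. ∎

**Lemma 6.** *Suppose the system survives, and let $\varepsilon>0$. There is a seed $\xi$ with the following property. For every $N$, there are $T_0\ge100$ and a finite $\Lambda_0\subset G$ such that*

$$P^\xi\big(|Y^{\Lambda_0}_{T_0}|\le N\big)<\varepsilon\qquad\text{and}\qquad P^\xi\big(\Phi_D(Y)\le N\big)<\varepsilon$$

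*for every finite-horizon domain $D\supset\Lambda_0\times[0,T_0)$.*

*Proof.* Since $q(X_t)\to0$ on survival, some state of finite mass has $q<\varepsilon$. By (4), we can truncate it to a seed $\xi$ with $q(\xi)<\varepsilon$.

*Step 1: $P^\xi(\Phi_D(Y)\le N,\ \Phi_D(X)>N')\to0$ as $N'\to\infty$, uniformly in $D$.*

Let $\lambda=c_1+1$. Start a random walk with jump rates $a$ from $i$ at time $t$. Let $\tau$ be the first time $s\ge t$ at which it lies outside $D_{\lfloor s\rfloor}$, and put $\sigma_t(i)=Ee^{-\lambda(\tau-t)}$. Outside $D$ we have $\sigma=1$. Inside $D$,

$$\partial_t\sigma_t(i)+\sum_j a(j-i)\big(\sigma_t(j)-\sigma_t(i)\big)=\lambda\sigma_t(i).$$

Put $S_t(Z)=\sum_i\sigma_t(i)Z_t(i)+\Phi_t(Z)$ and $U_t=\sum_i\sigma_t(i)Y_t(i)$. Then $S(Z)$ is continuous, and it equals $\Phi_D(Z)$ at the horizon.

By (R), $\lambda x+h(x)\le c_3\varphi(x)$ for some $c_3$. So (1) and (2) give

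$$dS_t(X)\le c_3U_t\,dt+dM_t,\qquad dS_t(Y)\ge U_t\,dt+dM'_t,\qquad d\langle M'\rangle_t\le c_1U_t\,dt,$$

with local martingales $M$ and $M'$. The exponential supermartingale of $-M'/c_1$ yields

$$P\Big(\Phi_D(Y)\le N,\ \int U_t\,dt\ge N''\Big)\le e^{(N-N''/2)/c_1}.$$

Stopping $S(X)$ when $\int U$ reaches $N''$ yields

$$P\Big(\int U_t\,dt<N'',\ \Phi_D(X)>N'\Big)\le\frac{|\xi|+c_3N''}{N'}.$$

Choose $N''$ large, and then $N'$ large.

*Step 2.* Fix $N'$ so that the probability in Step 1 is below $(\varepsilon-q(\xi))/2$. If $D\supset\Lambda_0\times[0,T_0)$, the Markov property at $T_0$ and (4) give

$$P^\xi(\Phi_D(X)\le N')\le E^\xi\big[1\wedge e^{\kappa N'}q(X^{\Lambda_0}_{T_0})\big].$$

Let $\Lambda_0\uparrow G$, using (4), and then let $T_0\to\infty$. The right side tends to $q(\xi)$, which proves the second assertion.

For the first assertion, take $D=G\times[0,T_0)$, so that $\Phi_D(Y)=|Y_{T_0}|$. Then enlarge $\Lambda_0$. ∎

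## 3. Survival implies a finite criterion

Fix a seed $\xi$, an integer $T$, and a finite domain $K\subset G\times[0,T)$ containing $o=(0,0)$. Let $z=(i,n)$ and $z'=(i',n')$ with $1\le n'-n\le T$. Call the edge $z\to z'$ *open* if the process started from $\xi^i$ at time $n$ and restricted to $z+K$ covers $\xi^{i'}$ at time $n'$. By monotonicity, covering propagates along open paths.

For a slope $v\in\mathbb R$, write $y(i,n)=\pi(i)-vn$.

**Criterion FC($\varepsilon$).** There are $\xi,T,K,v$ and $L>0$, with $|y|\le20L$ on $K$, such that each of the following events has probability greater than $1-\varepsilon$:

- $E^+$: there is an open edge $o\to z$ with $L/2\le y(z)\le20L$;
- $E^-$: there is an open edge $o\to z$ with $L/2\le-y(z)\le20L$;
- $E^0$: there is an open edge $o\to z$ with $|y(z)|\le20L$ and duration at least $T/2$.

By monotone convergence, it is enough to verify this with an infinite domain $K$.

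**Proposition 7.** *Survival implies FC($\varepsilon$) for every $\varepsilon>0$.*

We fix $\varepsilon<1/4$ and prove FC($4\varepsilon$).

### 3.1. Four ways to leave a strip

Let $F(R)=\sum_{|\pi(j)|>R}a(j)$. Exactly one of the following holds.

- **(I)** For some $\eta\in(0,1)$, we have $F(4L)\le(1-\eta)F(2L)$ for arbitrarily large $L$.
- **(II)** $F>0$ and $F(2R)/F(R)\to1$. In this case put $\eta=10^{-3}$.

Choose the constants in the following order.

1. Take $\xi$ from Lemma 6 with $\varepsilon^4$ in place of $\varepsilon$. All processes start from $\xi$.
2. Put $N=c_\xi\max(1/\varepsilon,\,2^{41}/\eta)$ and $N_*=3(1+\alpha)N+2N/\eta$.
3. Take $T_0$ and $\Lambda_0$ from Lemma 6 with $N_*$ in place of $N$.
4. Take $L\ge1$ with $|\pi|\le L/10$ on $\Lambda\cup\Lambda_0$. In case (I), require $F(4L)\le(1-\eta)F(2L)$. In case (II), require $F(2R)\ge(1-\eta)F(R)$ for all $R\ge L$.

For $|v|\le v_0:=4L/T_0\le L/25$ and integers $T\ge T_0$, let

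$$D(v,T)=\{(i,n):\ |y(i,n)|\le8L,\ 0\le n<T\}.$$

This domain contains $\Lambda_0\times[0,T_0)$. Let $C^\pm$ be its cells with $\pm y\ge L$, and let $C^0$ be its cells with $n=T-1$. For the process in $D(v,T)$, put

$$\Psi^\pm=\Psi(C^\pm),\qquad\Psi^0=\Psi(C^0),\qquad\Psi^\infty=F(7L)\sum_{(i,n):\,|y|<L}\int_n^{n+1}Y_t(i)\,dt.$$

Before time $T$, mass can leave from a cell with $|y|<L$ only by a jump with $|\pi|>7L$. Therefore

$$\Phi_D(Y)\le(1+\alpha)(\Psi^++\Psi^-+\Psi^0)+\Psi^\infty.$$

Say that $(v,T)$ has *type* $*\in\{+,-,0,\infty\}$ if $P(\Psi^*<N)\le\varepsilon$. By association and Lemma 6, the product of these four probabilities is below $\varepsilon^4$. So every pair has at least one type.

In case (I), every pair has one of the types $+,-,0$. Indeed, a jump with $2L<|\pi|\le4L$ from a cell with $|y|<L$ lands in $C^+\cup C^-$. Hence $\Psi^++\Psi^-\ge\eta\Psi^\infty$, and the same argument applies with three events.

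By the first assertion of Lemma 6, every $(v,T_0)$ has type $0$, and $(\pm v_0,T_0)$ has type $\mp$.

### 3.2. If every pair has type $+$, $-$ or $0$, then FC($4\varepsilon$) holds

Let $u=ku_0$, where $k$ is an integer in $[20L,21L]$. Consider the seed $\xi'=\xi+\xi^u$, with attached set $\Lambda+\{0,u_0,\dots,ku_0\}$. Choose an integer $M$ with $NM/2\ge c_{\xi'}/\varepsilon$, and put $T_1=T_0+100M$.

**First suppose that, for some $v$, the pair $(v,T)$ has type $0$ for all $T\in[T_0,T_1]$.** Let $C$ consist of the last $M$ time layers of $D(v,T_1)$. Each layer has $\Psi\ge N$ with probability at least $1-\varepsilon$. By Markov's inequality, $\Psi(C)\ge NM/2$ with probability at least $1-2\varepsilon$.

Apply Lemma 4(b) to $\xi'$. With probability at least $1-3\varepsilon$, there is $(i,n)\in C$ such that both $\xi^i$ and $\xi^{i+u}$ are covered at time $n+2$.

Take $T=T_1+1$ and replace the slope by $v+10L/T$. At times in $[T_1-M,T]$, this lowers $y$ by between $9.9L$ and $10L$. The two endpoints then have $y\in[-19L,-L]$ and $y\in[L,20L]$, and the domain $D'$ lies in $\{|y|\le20L\}$. This gives all three events.

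**Otherwise,** every $v$ has a least $T(v)\in[T_0,T_1]$ such that $(v,T(v))$ has type $+$ or $-$. The slopes of these two types form two nonempty sets covering $[-v_0,v_0]$. By connectedness, there are slopes $v_\pm$ such that $(v_\pm,T(v_\pm))$ has type $\pm$ and

$$|v_+-v_-|\,(T_1+1)\le L/10.$$

Let $T=1+\max(T(v_+),T(v_-))$. For the slope $v$ attaining the maximum, either $T(v)=T_0$ or, by minimality, $(v,T(v)-1)$ has type $0$. In both cases this slope has type $0$ at a horizon in $\{T-2,T-1\}$.

Apply Lemma 4(b) to the three pairs just found, and measure $y$ with the slope $v_+$. Changing the slope moves $y$ by at most $L/10$, and so do the two time units used for seeding. Let $K$ be the union of the three domains $D'$. Then each of $E^+,E^-,E^0$ has probability at least $1-2\varepsilon$.

This proves Proposition 7 in case (I).

### 3.3. Slowly varying tails

It remains to treat case (II) when some $(v,T)$ has type $\infty$. Fix this $v$. We construct a kernel $a'\le a$ with the same support as $a$, which satisfies (I) and still gives survival. Case (I) then gives the criterion for $a'$, and monotonicity gives it for $a$.

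**Construction of $a'$.** Call $\{i:2^jL<|\pi(i)|\le2^{j+1}L\}$ *shell* $j$. Its $a$-mass is at most $\eta F(2^jL)$. Put

$$\theta=1-10\eta=0.99,\qquad p_k=\eta F(64L)\theta^k,\qquad j_0=6.$$

We define $j_k$ and $R_k=2^{j_k}L$ inductively, maintaining $F(R_k)\ge p_k/\eta$. Given $j_k$, let $j^*$ be least such that shells $j_k,\dots,j^*$ have total mass at least $p_k$.

- If one of the shells $j^*,\dots,j^*+4$ has mass at least $p_k$, let $J_k$ be such a shell, and call $k$ *concentrated*.
- Otherwise, let $J_k$ be the union of shells $j_k,\dots,j^*$.

Let $j_{k+1}$ be $5$ plus the index of the last shell in $J_k$. Then

$$F(R_k)-F(R_{k+1})\le p_k+9\eta F(R_k),$$

so $F(R_{k+1})\ge p_{k+1}/\eta$. Moreover $R_{k+1}\ge32R_k$, and $R_k<|\pi|\le R_{k+1}/16$ on $J_k$.

Infinitely many $k$ are concentrated. To see this, note that a non-concentrated $k$ has $F(R_k)-F(R_{k+1})\le6p_k$. If this held for all large $k$, then $F(R_k)\le6p_k/(10\eta)<p_k/\eta$, a contradiction.

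Define $a'$ as follows:

- on $\{|\pi|\le R_0\}$, put $a'=a$;
- on $J_k$, scale $a$ down to total mass $p_k$;
- on the rest of $\{R_k<|\pi|\le R_{k+1}\}$, put $a'=p_ka/\alpha$.

The $a'$-mass beyond $R_k$ is at most $2p_k/(1-\theta)=200p_k$. For concentrated $k$, a single shell there has mass $p_k$. So $a'$ satisfies (I). The constant $c_\xi$ is unchanged.

**A recursion.** From now on use the kernel $a'$. Put

$$\ell_k=R_k/8,\qquad\Sigma_k=\{(i,n):n\ge0,\ |y|\le\ell_k\},\qquad O_k=\int_0^\infty|Y_t^{\Sigma_k}|\,dt.$$

Suppose $m\le k$, $P(O_m\ge U)\ge s$ and $P(O_k\ge U')\ge s'$. We claim that, for integers $b\ge j\ge1$,

$$P(O_{k+b}\ge jU')\ge s\,P\big(\mathrm{Bin}(b,s')\ge j\big)-\frac{b\,c_\xi}{Up_{k+b}}. \tag{7}$$

For $k\le l<k+b$, let $A_l=\Sigma_{l+1}\setminus\Sigma_l$ and $C_l=\Sigma_m+J_l\times\{0\}$. On $C_l$ we have $7\ell_l<|y|\le\ell_{l+1}/2+\ell_l$. Hence $A_l$ contains $C_l+\Lambda\times\{0,1\}$, and it contains every strip $(i,n+2)+\Sigma_k$ with $(i,n)\in C_l$.

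For the process in $\Sigma_m$ we have $I(C_l)\ge p_lO_m$. By Lemma 4(b), the probability that $O_m\ge U$ and some $C_l$ is not seeded is at most the last term of (7).

If $C_l$ is seeded, take the earliest seed so produced, breaking ties by a fixed rule. Start a new process from it in the corresponding translate of $\Sigma_k$. Let $H_l$ be the event that this process has $\int|Y_t|\,dt\ge U'$. If $C_l$ is not seeded, decide $H_l$ by an independent coin with success probability $P(O_k\ge U')$.

Condition on the noise in $\Sigma_m$. The events $H_l$ are then independent, because they use the disjoint domains $A_l$. By the strong Markov property, each has conditional probability $P(O_k\ge U')\ge s'$. The process in $\Sigma_{k+b}$ dominates all the new processes, and these have disjoint supports. This proves (7).

**Iteration.** We construct $m_n,U_n,s_n$ for $n\ge40$ such that

$$P(O_{m_n}\ge U_n)\ge s_n\ge\tfrac12,\qquad U_np_{m_n}\ge2^nc_\xi. \tag{8}$$

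Start with $m_{40}=0$, $U_{40}=N/F(7L)$ and $s_{40}=3/4$. The first inequality holds because $(v,T)$ has type $\infty$ and the process in $\Sigma_0$ is the same for $a$ and $a'$. The second holds because $F(64L)\ge F(7L)/2$.

Assume (8). Since $2\theta^{11}\ge3/2$, we have

$$\frac{c_\xi}{U_np_l}\le(2/3)^n\qquad\text{for }l\le m_n+11n.$$

Apply (7) $n$ times with $(m,U,s)=(m_n,U_n,s_n)$, $b=10$, $j=2$ and $s'=1/4$. Since $P(\mathrm{Bin}(10,\frac14)\ge2)>\frac34$ and $10(2/3)^n<\frac18$, the lower bound $\frac14$ is preserved at each application. This gives

$$P(O_{m_n+10n}\ge2^nU_n)\ge\tfrac14.$$

Apply (7) once more, with $b=n$ and $j=1$. We obtain (8) for

$$m_{n+1}=m_n+11n,\qquad U_{n+1}=2^nU_n,\qquad s_{n+1}=s_n-(3/4)^n-n(2/3)^n,$$

because the losses sum to less than $1/4$.

Thus $\int_0^\infty|Y_t|\,dt=\infty$ with probability at least $1/2$, and the system with kernel $a'$ survives. This completes the proof of Proposition 7. ∎

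## 4. Forward and backward percolation

We consider *edge models* of the following kind. The cells carry i.i.d. variables $\omega_c$. Edges $z\to z'$ have finitely many possible displacements, with durations in $[1,T]$. An edge *uses* the cells of $z+K$ whose time is less than that of $z'$. Its state is a translation-invariant function of the variables in the cells it uses.

The edges of Section 3 form such a model. If there is an open path from $z$ to $z'$, we call $z$ an *ancestor* of $z'$, and $z'$ a *descendant* of $z$. Every vertex is its own ancestor.

**Lemma 8.** *There is an absolute $\varepsilon_0>0$ such that, in any edge model satisfying FC($\varepsilon_0$), the origin has infinitely many descendants with positive probability.*

*Proof.* Measure $y$ in units of $L/2$ and time in units of $T$, and put $b=40$.

A *step* of kind $+$, $-$ or $0$ from a vertex moves to the earliest endpoint of an edge witnessing the corresponding translated event. Ties are broken by a fixed rule. The endpoint is found at a stopping time. Thus each successive step fails with conditional probability at most $\varepsilon_0$.

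For $n\ge0$ and $k+n$ even, define the block

$$Q(k,n)=\{|y-4bk|\le b,\ \ 6bn\le\text{time}\le6bn+b+1\}.$$

From a vertex of $Q(k,n)$, an *attempt* to reach $Q(k\pm1,n+1)$ proceeds as follows, where $y_*=4b(k\pm1)$.

- If $y<y_*-b$, take a $+$ step. If $y>y_*+b$, take a $-$ step.
- Otherwise, stop if the time is at least $6b(n+1)$, and take a $0$ step if it is not.

There are at most $4b$ initial $\pm$ steps, and they end before time $6b(n+1)$. Then there are at most $12b$ steps of kind $0$, each followed by at most $b$ corrections. So the attempt arrives in the target block, except with probability at most $b'\varepsilon_0$, where $b'=4b+12b(b+1)$. It examines only cells with $|y-4bk|\le7b$ and time below $6b(n+2)$.

Declare $Q(0,0)$ *active*, with base point $o$. From the base point of each active block, make both attempts. A block is active if some attempt arrives in it, and its base point is the earliest arrival. Call a block *bad* if it is active and one of its own attempts fails.

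Condition on the variables before time $6bn$. This determines the active blocks of layer $n-1$ and their base points. Whether $Q(k,n)$ is bad then depends only on cells with $|y-4bk|\le11b$ and time below $6b(n+2)$. Its conditional probability of being bad is at most $2b'\varepsilon_0$, since its base point occurs at a stopping time not earlier than $6bn$.

Among any $m$ blocks, at least $m/12$ share the residues of $n$ modulo $2$ and of $k$ modulo $6$. So all $m$ blocks are bad with probability at most $(2b'\varepsilon_0)^{m/12}$.

For small $\varepsilon_0$, the contour argument for oriented percolation [D, Section 10] gives, with positive probability, an infinite path of non-bad blocks starting at $Q(0,0)$. All blocks on this path are active. ∎

**Lemma 9.** *In an edge model satisfying FC($\varepsilon_0$), let $V_n$ be the number of ancestors of $o$ with time in $[n,n+T)$. With positive probability, $V_n\to\infty$ as $n\to-\infty$.*

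*Proof.* Give each cell a red mark and a blue mark independently, each with probability $\delta$. Take $\delta$ so small that FC($\varepsilon_0$) still holds after deleting all edges that use a marked cell.

Delete the edges that use a red cell permanently, and regard the red marks as part of $\omega$. It suffices to prove the lemma for this model. The *thinned* model also deletes the edges that use a blue cell.

Let $N_t$ be the number of ancestors of $o$ with time at least $-t$. Let $\chi_t$ be the mean of this number in the thinned model. By translation invariance, $\chi_t$ is also the mean number of thinned descendants of $o$ up to time $t$. So $\chi_t\to\infty$ by Lemma 8.

List the finitely many cells relevant to $N_t$ as $c_1,\dots,c_m$, in order of nonincreasing time. Let $\mathcal G_k=\sigma(\omega_{c_1},\dots,\omega_{c_k})$. Let $M_k$ be the conditional mean, given $\mathcal G_k$, of the thinned count when the blue marks at $c_1,\dots,c_k$ are ignored. Then $M_0=\chi_t$ and $M_m=N_t$.

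Define $A_k$ like $M_k$, but with all edges using $c_k$ deleted, and put $\Delta_k=M_k-A_k\ge0$. Then $A_k$ is $\mathcal G_{k-1}$-measurable, and

$$M_{k-1}=A_k+(1-\delta)E[\Delta_k\mid\mathcal G_{k-1}].$$

An ancestor lost by deleting the edges that use $c_k$ is an ancestor of one of the $|K|$ vertices in $c_k-K$. Paths into those vertices use only cells strictly earlier in time than $c_k$. Such cells are still unrevealed and still thinned. Hence $\Delta_k\le|K|\chi_t$.

Put $\lambda=\delta/(|K|\chi_t)$. Since $e^{-x}\le1-(1-\delta)x$ on $[0,\delta]$,

$$E[e^{-\lambda M_k}\mid\mathcal G_{k-1}]\le e^{-\lambda M_{k-1}}.$$

Therefore $Ee^{-\lambda N_t}\le e^{-\delta/|K|}$. As $t\to\infty$ we have $\lambda\to0$. So $o$ has infinitely many ancestors with probability at least $1-e^{-\delta/|K|}$.

Finally, let $n\le0$. The ancestors with time at least $n$ are determined by the cells with time at least $n$. If $V_n\le k$, then only a bounded number of vertices earlier than $n$ can have an edge to one of these ancestors. If the cells at all those vertices are red, then $o$ has finitely many ancestors. This has conditional probability bounded below in terms of $k$. By Lévy's zero-one law, $V_n\to\infty$ almost surely on the event that $o$ has infinitely many ancestors. ∎

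### Proof of Theorem 1

By Proposition 7, FC($\varepsilon_0$) holds.

(i) The process in $K$ depends on only finitely many values of $a$. Replacing $h(x)$ by $h(x)-\delta x$ changes it by $O(\delta)$ in $L^1$, by Gronwall's inequality. Covering is an open condition. So FC($\varepsilon_0$) still holds for a truncated kernel and small $\delta$, and Lemma 8 gives survival.

(ii) By [HW, Lemma 8.2], under a homogeneous law we have $X_s(0)>0$ almost surely for each $s>0$. By Dini's theorem,

$$\epsilon_k:=\sup_{1\le s\le T+1}E^\mu e^{-pk\varphi(X_s(0))}\longrightarrow0\qquad(k\to\infty).$$

Start $X$ from $\mu$ at time $-t$, and put $n=2-\lfloor t\rfloor$. For $m\in[n,n+T)$, let $J_m$ be the set of sites $i$ such that $(i,m)$ is an ancestor of $o$. This set is independent of $X_m$.

By Lemma 4(a), Hölder's inequality and translation invariance,

$$P\big(|J_m|\ge k,\ X_m\text{ covers no }\xi^i\text{ with }i\in J_m\big)\le\epsilon_k.$$

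Covering propagates along open paths. Therefore

$$P^\mu(X_t\text{ covers }\xi)\ge P(V_n\ge kT)-T\epsilon_k.$$

Let $t\to\infty$ and then $k\to\infty$. Lemma 9 gives a positive lower bound that does not depend on $\mu$, and translation invariance gives (ii). ∎

## 5. Proof of Theorem 2

Use the graphical construction. Let the cell $(j,n)$ carry the recovery marks at $j$ and the arrows into $j$ during $(n,n+1]$. Put $Y=X$ and $\alpha=\sum a$, and let "covers" mean "contains". Monotonicity and association are standard.

Beyond these two facts, Section 3 uses only Lemmas 4 and 6. We check them for the contact process.

**Lemma 4.** The single-site case of (a) is immediate, and the colouring argument is unchanged. Part (b) needs only (a) and (3). Write $\iota_t(j)=\sum_i a(j-i)X_t(i)\le\alpha$. On $(n,n+1]$, the process

$$\exp\sum_{j\in C_n}\Big(-X_t(j)+\int_n^t\big[(1-e^{-1})(1-X_s(j))\iota_s(j)-(e-1)X_s(j)\big]ds\Big)$$

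is a martingale with initial value at most $1$. Multiplying over $n$ gives (3) with $c_2=\alpha+2$.

**Lemma 5.** Take $\kappa=\log(\alpha+2)$. Comparison with a linear birth-death process gives $q(x)\ge e^{-\kappa|x|}$.

Let $Z=X\setminus X^D$. Conditionally on the path of $X^D$, the marks that $X^D$ cannot use are still Poisson. So each particle of $Z$ disappears at rate at least $1$ and reproduces at rate at most $\alpha$. Immigration into $Z$ has compensator bounded by $\Phi_t(X^D)$. Thus $\exp(-\kappa|Z_t|+\kappa\Phi_t(X^D))$ is a conditional submartingale, and (6) and (4) follow as before.

**Lemma 6.** By additivity, the process survives from $\{0\}$. So the state $\xi$ can be chosen on reachable sites, and irreducibility is not needed. Step 1 is trivial since $Y=X$, and Step 2 is unchanged.

Hence survival implies FC($\varepsilon_0$). The probabilities in this criterion involve finitely many infection rates and are continuous in the recovery rate. Lemma 8 finishes the proof. ∎

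## 6. Proof of Theorem 3

Absorb $rx$ into $h$. Put $u_t(x)=E^xX_t(0)$ and $f_t(x)=E^x|X_t|$. Both functions are increasing and vanish at $0$. For concave $h$, both also satisfy

$$f(x+x'+x'')-f(x+x')\le f(x+x'')-f(x)\qquad(x,x',x''\ge0). \tag{9}$$

Indeed, [HW, Lemma 6.1], which builds on [CFG], shows that the smooth finite-dimensional approximations of (1) preserve the cone of increasing functions whose second partial derivatives are all nonpositive. Apply this to $\lambda^{-1}(1-\exp(-\lambda\sum_{i\in J}x(i)))$ for finite $J$. Pass to the limit as in the proof of [HW, Proposition 2.2], and then let $\lambda\downarrow0$. Taking $J=\{0\}$ gives (9) for $u_t$, and letting $J\uparrow G$ gives it for $f_t$.

In particular, both functions are submodular, subadditive, and concave along nonnegative directions. Write $\mathbf 1$ for the constant configuration and $\mathbf 1_i$ for unit mass at $i$.

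### Part (i)

By [HW, Theorem 2], there is a maximal process $X^{(\infty)}$ that stochastically dominates every solution. It has finite means for $t>0$, and its law decreases to $\bar\nu$. Let $\rho$ be the mean of one coordinate under $\bar\nu$. By Theorem 1(ii), $\rho>0$.

For $\lambda>0$, put $\psi(\lambda)=\liminf_{t\to\infty}u_t(\lambda\mathbf 1)$. This function is nondecreasing, concave and at most $\rho$.

We use Lorentz's rearrangement inequality [L, T]: among random vectors with given marginals, the comonotone one minimizes the mean of a bounded continuous submodular function. Apply it on finite sets of sites and take monotone limits. For every translation-invariant random configuration $\zeta$, this gives

$$Eu_t(\zeta)\ge Eu_t(\zeta(0)\mathbf 1).$$

By the Markov property and Fatou's lemma, for homogeneous $\mu$ and $s>0$,

$$\liminf_{t\to\infty}E^\mu X_t(0)\ge E^\mu\psi(X_s(0)). \tag{10}$$

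Recall that $X_s(0)>0$ almost surely. Take $\mu=\delta_{\lambda\mathbf 1}$ and let $s\to\infty$. With $c$ from Theorem 1(ii), we get

$$\psi(\lambda)\ge\psi(0+)+c\big(\psi(c)-\psi(0+)\big).$$

Letting $\lambda\downarrow0$ shows that $\psi(c)=\psi(0+)$. Being concave and nondecreasing, $\psi$ is therefore constant.

To identify the constant, put $d_i=u_t(\lambda\mathbf 1)-u_t(\lambda\mathbf 1-\lambda\mathbf 1_i)$. By (9), we have $\sum_i d_i\le u_t(\lambda\mathbf 1)$ and

$$u_t(x)\le u_t(\lambda\mathbf 1+x)\le u_t(\lambda\mathbf 1)+\lambda^{-1}\sum_i d_i\,x(i).$$

Integrating against $\bar\nu$ gives $\rho\le(1+\rho/\lambda)u_t(\lambda\mathbf 1)$. Letting $t\to\infty$ and then $\lambda\to\infty$ shows that $\psi\equiv\rho$.

Now (10) gives $EX_t^{(\infty)}(i)-E^\mu X_t(i)\to0$ for every $i$. Under an ordered coupling, each coordinate difference therefore tends to $0$ in $L^1$. Hence $X_t$ converges in law to $\bar\nu$. ∎

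### Part (ii)

We condition a slightly larger process on having small total mass, an idea in the spirit of [V]. Choose $\delta>0$ so that the process $\tilde X$ with drift $h(x)+\delta x$ dies out. Put

$$z_t=\lim_{\lambda\downarrow0}\frac{f_t(\lambda\mathbf 1_0)}{\lambda}\le e^{c_0t},\qquad Z_T=\int_0^Tz_t\,dt,\qquad H_T=\int_0^Tf_t\,dt.$$

By (9), $f_t(x)-f_t(x')\le z_t|(x-x')^+|$. It follows that $z_{s+t}\le z_sz_t$. So exponential decay holds once $Z_T$ is bounded over the integers $T$.

*Step 1: for every state $x$ of finite mass and every $\varepsilon>0$, there is $M$ such that*

$$H_T(x)\le M+\varepsilon(1+Z_T)\qquad\text{for all }T. \tag{11}$$

Start $\tilde X$ from $x$. Let $A=\{\int_0^\infty|\tilde X_t|\,dt\le M\}$ and $Q=P(\cdot\mid A)$. Since $\tilde X$ dies out, $P(A)\to1$ as $M\to\infty$.

By martingale representation and Girsanov's theorem, $dB_t(i)=dB^Q_t(i)+b_t(i)\,dt$, where the $B^Q(i)$ are independent $Q$-Brownian motions. The density is at most $1/P(A)$, so

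$$\tfrac12E_Q\int_0^\infty\sum_i b_t(i)^2\,dt\le-\log P(A).$$

Under $Q$, the process $\tilde X$ solves (1) with drift $h$, noise $B^Q$, and the extra drift

$$\delta\tilde X_t(i)+\sqrt{2g(\tilde X_t(i))}\,b_t(i)\ \ge\ -\frac{\beta'}{2\delta}\,b_t(i)^2.$$

Put $R_n=\frac{\beta'}{2\delta}E_Q\int_n^{n+1}\sum_i b_t(i)^2\,dt$. Let $X^{(n)}$ follow $\tilde X$ until time $n$, and afterwards solve (1) with noise $B^Q$ and no extra drift. The Yamada–Watanabe estimate and Gronwall's inequality give

$$E_Q\big|(X^{(n)}_t-\tilde X_t)^+\big|\le e^{c_0}R_n\qquad(n\le t\le n+1).$$

By the Markov property at time $n+1$,

$$E_Q\int_0^T\big(|X^{(n)}_t|-|X^{(n+1)}_t|\big)\,dt\le e^{c_0}(1+Z_T)R_n.$$

Summing over $n<T$ yields

$$H_T(x)\le M+e^{c_0}(1+Z_T)\frac{\beta'}{\delta}\log\frac1{P(A)}.$$

This proves (11).

*Step 2.* Start $X$ from $\lambda\mathbf 1_0$ with $\lambda\le1$. By (5), $P(X_1\ne0)\le C\lambda$. By Itô's formula, $E|X_1|^2\le C\lambda$. Also, $EX_1(i)/\lambda$ is bounded by $e^{c_0}$ times the time-one transition probability of the $a$-walk.

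Hence there is a fixed finitely supported $x$, equal to a large constant on a large set, such that $E|(X_1-x)^+|\le\lambda/4$ for all $\lambda\le1$. Therefore

$$H_T(\lambda\mathbf 1_0)\le e^{c_0}\lambda+EH_T(X_1)\le e^{c_0}\lambda+C\lambda H_T(x)+\lambda Z_T/4.$$

Divide by $\lambda$, let $\lambda\downarrow0$, and use (11) with $\varepsilon=1/(4C)$. We get $Z_T\le\text{const}+Z_T/2$. So $Z_T$ is bounded, and $f_t(x)\le z_t|x|$ decays exponentially.

Finally, subadditivity and translation invariance give $\rho=\int u_t\,d\bar\nu\le z_t\rho$. Thus $\rho=0$. ∎

## References

- [BG] C. Bezuidenhout, G. Grimmett, The critical contact process dies out. *Ann. Probab.* 18 (1990).
- [BGr] C. Bezuidenhout, L. Gray, Critical attractive spin systems. *Ann. Probab.* 22 (1994).
- [BN] S. A. Bethuelsen, F. Namugera, The truncation property and continuity for the long-range contact process on $\mathbb Z^d$. arXiv:2604.15753.
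- [CFG] J. T. Cox, K. Fleischmann, A. Greven, Comparison of interacting diffusions and an application to their ergodic theory. *Probab. Theory Relat. Fields* 105 (1996).
- [CS] C. Campailla, J. M. Swart, Equivalence of finite and infinite survival and sharpness of the phase transition for additive particle systems. arXiv:2611.11441.
- [D] R. Durrett, Oriented percolation in two dimensions. *Ann. Probab.* 12 (1984).
- [F] E. Foxall, New results for the two-stage contact process. *J. Appl. Probab.* 52 (2015).
- [GH] G. Grimmett, P. Hiemer, Directed percolation and random walk. In *In and Out of Equilibrium*, Birkhäuser (2002).
- [H] M. Hutzenthaler, Interacting diffusions and trees of excursions: convergence and comparison. *Electron. J. Probab.* 17 (2012).
- [HP] I. Herbst, L. Pitt, Diffusion equation techniques in stochastic monotonicity and positive correlations. *Probab. Theory Relat. Fields* 87 (1991).
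- [HW] M. Hutzenthaler, A. Wakolbinger, Ergodic behavior of locally regulated branching populations. *Ann. Appl. Probab.* 17 (2007).
- [L] G. G. Lorentz, An inequality for rearrangements. *Amer. Math. Monthly* 60 (1953).
- [NS] C. M. Newman, L. S. Schulman, One dimensional $1/|j-i|^s$ percolation models: the existence of a transition for $s\le2$. *Comm. Math. Phys.* 104 (1986).
- [S] J. M. Swart, A simple proof of exponential decay of subcritical contact processes. arXiv:1603.09142.
- [T] A. H. Tchen, Inequalities for distributions with given marginals. *Ann. Probab.* 8 (1980).
- [V] H. Vanneuville, Exponential decay of the volume for Bernoulli percolation via stochastic comparison. Preprint (2023).
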